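\documentclass[12pt,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumerate}
\usepackage[a4paper,hmargin=2cm,vmargin=2.5cm]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\pol}{\mathrm{pol}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\av}[1]{\langle #1\rangle}
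\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Rea}{Re}

\begin{document}

\title{Loss of statistics at the Fermi energy scale in the\\ semiclassical limit of the Levy--Lieb functional}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that at low density the energy per particle of the three-dimensional electron gas depends on spin only through a term $O(r_s^{-2}(\log r_s)^{-2/9})$, a vanishing fraction of the Fermi energy. Hence, for slowly varying densities, the Levy--Lieb functional is independent of spin up to and including order $\hbar^2$. No crystallization is assumed. We show that the electrons can be confined to disjoint balls at this cost, using a bound on the number of soft modes of an arbitrary separated configuration of charges.
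\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Density Functional Theory (DFT) \cite{HK,Levy,Lieb} computes the ground state energy of a system of electrons from their density alone. The many-body problem is stored in one universal functional, whose grand-canonical version is
\[
F^\eps_q(\rho)=\inf\Big\{\sum_{N\ge0}\Tr\big[\big(-\tfrac\eps2\Delta+V_{\rm ee}\big)\Gamma_N\big]\ :\ \Gamma\mapsto\rho\Big\},
\qquad V_{\rm ee}=\sum_{i<j}\frac1{|x_i-x_j|}.
\]
Here $\Gamma_N\ge0$ acts on $\bigwedge^NL^2(\R^3;\C^q)$, $\sum_N\Tr\Gamma_N=1$, and $\Gamma\mapsto\rho$ means that the one-particle densities of the $\Gamma_N$ add up to $\rho$. The parameter $\eps$ stands for $\hbar^2$. Electrons have $q=2$ spin states, and $q=1$ describes fully polarized electrons.

By scaling, $\eps\to0$ is also the limit of strong interaction and of low density. At fixed particle number the functional converges to an optimal transport problem with Coulomb cost \cite{CFK,BDP,Lewin18,CFK2}. Gori-Giorgi, Vignale and Seidl \cite{GVS} predicted that the next term is a zero-point energy of order $\sqrt\eps$. Colombo, Di Marino and Stra \cite{CDS} proved the corresponding lower bound under a regularity assumption, and the upper bound for a class of two-particle densities on the line. They leave the role of antisymmetry in higher dimension as an open issue.

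Neither of these two terms involves the statistics of the particles. Its natural order is $\eps$: without interaction, the Pauli principle costs a multiple of $\eps q^{-2/3}\int\rho^{5/3}$. A basic belief about strong correlation is that this cost disappears, because the electrons localize and stop exchanging \cite{Wigner,GVS,Grossi}.

The main test case is the uniform electron gas. Set $I^\eps_q(\rho)=F^\eps_q(\rho)-\frac12\iint\frac{\rho(x)\rho(y)}{|x-y|}$. Lewin, Lieb and Seiringer proved the Local Density Approximation (LDA) in the following form \cite[Theorem 2 with $p=4$, $\theta=\frac12$]{LLS20}: for every $\kappa\in(0,1)$,
\begin{equation}\label{eq:LDA}
\Big|I^\eps_q(\rho)-\int\rho^{4/3}f_q(\eps\rho^{1/3})\Big|
\le C_{q,\eps}\int\Big(\kappa(\rho+\rho^2)+\frac{|\nabla\sqrt\rho|^2}{\kappa}+\frac{|\nabla\sqrt\rho|^4}{\kappa^{15}}\Big).
\end{equation}
The number $f_q(\eps)$ is the energy per particle of the gas at unit density. It is continuous in $\eps$ and satisfies $-C\le f_q(\eps)\le C\eps$ with a universal $C$ \cite{LLS18,LLS20}. By a theorem of Csirik \cite{Csirik}, it equals the Jellium energy of Lieb and Narnhofer \cite{LN}.

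Assuming that the electrons form a body-centered cubic crystal, Carr \cite{Carr} found
\begin{equation}\label{eq:Carr}
f_q(\eps)=c_0+c_1\eps^{1/2}+c_2\eps+\dots
\end{equation}
with coefficients independent of $q$, and with exponentially small exchange terms (see also \cite{CBC}). This independence is used as a constraint in parametrizations of the LDA \cite{PW,SPS}. However, crystallization in three dimensions is open even for classical charges; see \cite{MN} for the problem restricted to lattices. To our knowledge, the only rigorous information on the dependence on $q$ at low density is that all the $f_q$ have the same limit as $\eps\to0$ \cite{LLS18}. Our main result removes this dependence through the third order in \eqref{eq:Carr}, with no hypothesis on the ground state.

\begin{theorem}\label{thm:main}
There is a universal constant $C$ such that the following hold for every $q\ge1$.
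\begin{itemize}
\item For $0<\eps\le1/2$,
\begin{equation}\label{eq:main}
0\le f_1(\eps)-f_q(\eps)\le \frac{C\eps}{|\log\eps|^{2/9}}.
\end{equation}
\item Let $\sqrt\rho\in H^1\cap W^{1,4}(\R^3)$ and $\rho_\ell=\rho(\cdot/\ell)$. Then for every $\eps>0$
\begin{equation}\label{eq:main2}
0\le\lim_{\ell\to\infty}\frac{F^\eps_1(\rho_\ell)-F^\eps_q(\rho_\ell)}{\ell^3}
\le C\eps\int_{\R^3}\frac{\rho^{5/3}}{\log^{2/9}(2+\eps^{-1}\rho^{-1/3})},
\end{equation}
and the right-hand side is $o(\eps)$ as $\eps\to0$.
\end{itemize}
\end{theorem}

In atomic units, the energy per electron at density $n=3/(4\pi r_s^3)$ is $n^{1/3}f_q(n^{1/3})$. Thus polarizing the gas completely costs at most $Cr_s^{-2}(\log r_s)^{-2/9}$ per electron, while the Fermi energy is a constant times $r_s^{-2}$.

Theorem \ref{thm:main} comes from a stronger statement in finite volume. Let $\T=(\R/L\Z)^3$ with $L\ge4$, and let $G$ be the solution of $-\Delta G=4\pi(\delta_0-L^{-3})$ on $\T$ with zero mean. For $2\le N\le2L^3$ and $X=(x_1,\dots,x_N)\in\T^N$, consider
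\[
H=-\frac\eps2\Delta+V,\qquad V(X)=\sum_{i<j}G(x_i-x_j)+\sum_iv(x_i),
\]
where $v\in C^3(\T)$ satisfies $|D^2v|+|D^3v|\le K$. Periodic Jellium is the case $v=0$, $N=L^3$. Let $E$ be the lowest eigenvalue of $H$ on $L^2(\T^N)$, which is also the bosonic ground state energy, and set
\[
\omega=|\log\eps|^{-2/9}+L^{-1/4}.
\]

\begin{theorem}[Wigner localization]\label{thm:loc}
Let $0<\eps\le1/2$ and $\eps^{1/10}\le\varrho\le1$. There exist pairwise disjoint closed balls $B_1,\dots,B_N\subset\T$ of radius at most $\varrho$, and a real normalized $\Phi\in H^1(\T^N)$ supported in $B_1\times\dots\times B_N$, such that
\[
\av{\Phi,H\Phi}\le E+C\eps\,\omega\,\varrho^{-2}L^3 .
\]
The constant $C$ depends only on $K$.
\end{theorem}

The uncertainty principle suggests a cost $\eps\varrho^{-2}$ per particle, and the content of the theorem is the small factor $\omega$. Particles in disjoint balls can be given any statistics and any spins for free, which leads to the following consequences.

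\begin{corollary}\label{cor}
Let $0<\eps\le 1/2$. Let $E_\pol$ be the ground state energy of $H$ for spinless fermions, and let $E_1\le E_2\le\dots$ be its eigenvalues for fermions of spin $1/2$. With $C=C(K)$:
\begin{enumerate}[(a)]
\item $E_\pol$ and $E_1,\dots,E_{2^N}$ all lie in $[E,E+C\eps\omega L^3]$;
\item the Gibbs state of the spin $1/2$ fermions at temperature $\Theta>0$ has entropy at least $N\log2-C\eps\omega L^3/\Theta$;
\item if each $-\ii\nabla_j$ is replaced by $-\ii\nabla_j+A(x_j)$, with $A\in C^1(\T;\R^3)$ and $|DA|\le K$, then $E_\pol$ and $E_1,\dots,E_{2^N}$ lie in $[E,E+C\eps\sqrt\omega L^3]$.
\end{enumerate}
\end{corollary}

By (b), low-density Jellium carries the full entropy of free spins far below the Fermi temperature, which is of order $\eps$. At such temperatures the entropy per particle of an ideal Fermi gas tends to zero.

Strong repulsion alone cannot explain these results. For hard spheres of small diameter $a$ at unit density, spinless fermions have energy at least $c\eps$ per particle and bosons at most $Ca\eps$ \cite{Dyson}. The property of the Coulomb force that we use is that charges cannot have many soft modes, wherever they are placed.

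\begin{theorem}[Few soft modes]\label{thm:soft}
Let $x_1,\dots,x_n\in\T$ have mutual distances at least $r\in(0,1]$. Let $M$ be a real symmetric $3n\times3n$ matrix with blocks
\[
M_{ij}=-D^2G(x_i-x_j)\quad(i\ne j),\qquad M_{ii}=D_i,\qquad\text{where }\sum_i|D_i|\le\Lambda L^3 .
\]
Then, for $0<\mu<1$, the number of eigenvalues of $M$ in $[-\mu,\mu]$ is at most
\[
C(r,\Lambda)\,L^3\big(|\log\mu|^{-2/9}+L^{-1/4}\big).
\]
\end{theorem}

\paragraph{Densities of states.}
Theorem \ref{thm:soft} is an analogue, for the phonons of an arbitrary Coulomb configuration, of the log-H\"older bounds of Craig and Simon \cite{CS} and of Bourgain and Klein \cite{BK} for Schr\"odinger operators. From \cite{BK} we take the idea of combining unique continuation with a count of harmonic polynomials. Our matrix is not local, and unique continuation comes from replacing $1/|x|$ by Faddeev's Green function \cite{Faddeev}. This produces a large invertible term, as the complex quasimomentum does in Thomas' work on periodic operators \cite{Thomas}.

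\paragraph{Ansatz for localized wavefunctions.}
Bindini and De Pascale \cite{BDP} and Lewin \cite{Lewin18} impose Fermi statistics by attaching to the particles bump functions with disjoint supports. We do the same to the bosonic ground state. If the bumps are centered at the positions $x_i$, they cost an energy of order $\eps$ per particle. We center them instead at the points obtained from $X$ by one regularized Newton step for the equation $\nabla V=0$. These points hardly move when $X$ vibrates along a stiff mode. Only the soft modes are then paid for, and Theorem \ref{thm:soft} says that they are few.

\paragraph{Future perspectives.}
We do not reach the exponential smallness predicted in \cite{Carr}, and we prove neither long-range order nor the existence of the coefficient $c_2$. The exponent $2/9$ has not been optimized. A power bound on the number of soft modes in the ground state would give a power gain in \eqref{eq:main} by the same proof, but it seems to need information on the arrangement of the charges. Prescribed densities that vary on the scale of the interparticle distance, and the planar gas, are not covered.

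\paragraph{Outline of the paper.}
Section \ref{sec:soft} proves Theorem \ref{thm:soft}. In Section \ref{sec:apriori} we show that, in the bosonic ground state, close pairs are rare and forces are almost balanced. Section \ref{sec:constr} builds the localized states, and Section \ref{sec:UEG} compares the torus with the uniform gas in $\R^3$. The proofs are completed in Section \ref{sec:proof}. An estimate on Bessel integrals is left to the appendix.

Throughout, $|\cdot|$ is the Euclidean norm of vectors and tensors, or the distance to the origin in $\T$. For large matrices, $\|\cdot\|$ is the operator norm and $\|\cdot\|_\HS$ the Hilbert--Schmidt norm.

\section{Soft modes of a Coulomb configuration}\label{sec:soft}

In this section constants depend only on $r$ and $\Lambda$. Scaling from the case $L=1$ gives $|D^kG(x)|\le C|x|^{-1-k}$ for $k=2,3$, and
\begin{equation}\label{eq:G}
\big|D^k(G-|x|^{-1})\big|\le CL^{-1-k}\qquad\text{for }|x|\le L/2,\ k\le2 .
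\end{equation}
The entries of $D^2G$ are harmonic on $\T\setminus\{0\}$, and those of $D^2(G-|x|^{-1})$ are harmonic for $|x|<L/2$.

Write $y=(y',y_3)\in\R^2\times\R$. Let $e_\theta=(\ii\cos\theta,\ii\sin\theta,1)$, so that $e_\theta\cdot e_\theta=0$, and define the real matrices
\[
\cJ(y')=\frac1{2\pi}\int_0^{2\pi}e_\theta\otimes e_\theta\;e^{\ii(y_1\cos\theta+y_2\sin\theta)}d\theta,\qquad
P_\tau(y)=\int_0^\tau s^2e^{sy_3}\cJ(sy')\,ds .
\]
The entries of $P_\tau$ are harmonic on $\R^3$, and
\begin{equation}\label{eq:P}
|P_\tau(y)|\le C\tau^3e^{\tau|y|},\qquad P_\tau(0)=\frac{\tau^3}3\diag\big(-\tfrac12,-\tfrac12,1\big).
\end{equation}
Set $Q_\tau=D^2|y|^{-1}-P_\tau$. This is the Hessian of Faddeev's Green function. The next lemma, proved in the appendix, shows that after multiplication by $e^{-\tau y_3}$ it is much smaller than $P_\tau(0)$.

\begin{lemma}\label{lem:faddeev}
If $\tau|y|\ge1$, then
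\[
e^{-\tau y_3}|Q_\tau(y)|\le\frac{C\tau^2}{|y|\,(1+\tau|y'|)^{1/2}} .
\]
\end{lemma}

We use it to show that, inside a large ball, every approximate solution of $Mu=0$ is close to a fixed subspace of small dimension.

\begin{proposition}\label{prop:UC}
There is $\tau_0$ with the following property. Let $\tau\ge\tau_0$ and $R=\tau^8\le L/4$. Let $B\subset\T$ be an open ball of radius $R$, and let $u_B=(u_i)_{x_i\in B}$ denote the restriction of $u\in\R^{3n}$. Let $m_B$ be the number of points $x_i\in B$ with $|D_i|>\tau^3/14$. Then there is a subspace $\cW$ with $\dim\cW\le CR^3\tau^{-2}+3m_B$ such that
\[
\dist(u_B,\cW)\le e^{2\tau R}|Mu|+e^{-\tau R}|u|\qquad\text{for all }u\in\R^{3n}.
\]
\end{proposition}

\begin{proof}
We identify $B$ with a Euclidean ball centered at $0$. It contains at most $CR^3$ points. We take $\tau_0\ge1/r$ and increase it when needed.

\textit{Step 1: splitting off a harmonic field.}
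Let $\tilde P=P_\tau+D^2(G-|\cdot|^{-1})$, so that $D^2G=Q_\tau+\tilde P$ for $0<|y|<2R$. The vector field
\[
w(x)=\sum_{x_j\notin B}D^2G(x-x_j)u_j+\sum_{x_j\in B}\tilde P(x-x_j)u_j
\]
is harmonic in $B$. For $|x|\le R-1$, the first sum is at most $C|u|$, by the Cauchy--Schwarz inequality and the separation of the points. By \eqref{eq:G} and \eqref{eq:P}, the second is at most $C\tau^3R^{3/2}e^{2\tau R}|u|$. Hence $|w|\le e^{3\tau R}|u|$ for $|x|\le R-1$.

Define a matrix $\mathsf A$, indexed by the points of $B$, by
\[
\mathsf A_{ii}=D_i+\tilde P(0),\qquad \mathsf A_{ij}=-Q_\tau(x_i-x_j)\quad(i\ne j).
\]
The term $\tilde P(0)$ compensates for the summand $j=i$ in $w(x_i)$, and we have
\begin{equation}\label{eq:Au}
(\mathsf Au_B)_i=(Mu)_i+w(x_i)\qquad\text{for }x_i\in B .
\end{equation}

\textit{Step 2: the harmonic field has few degrees of freedom.}
Expand $w=\sum_lw_l$ in homogeneous harmonic polynomials. The kernel of the projection onto spherical harmonics of degree $l$ is bounded by $2l+1$ with respect to normalized surface measure. Therefore, with $b=\tau^6$,
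\[
|w_l(x)|\le(2l+1)\Big(\frac{|x|}{R-1}\Big)^le^{3\tau R}|u|\le(2l+1)e^{-lb/(2R)}e^{3\tau R}|u|\qquad\text{for }|x|\le R-b .
\]
Take $p=\lceil28\tau^{11}\rceil$, so that $pb/(4R)\ge7\tau R$. Then $\sum_{l>p}|w_l(x)|\le CR^2e^{-4\tau R}|u|$ for $|x|\le R-b$.

Let $\cW_0$ be spanned by two families: the values at the points $x_i\in B$ of harmonic polynomial fields of degree at most $p$, and the vectors supported on the points with $|x_i|>R-b$. Then
\[
\dim\cW_0\le3(p+1)^2+CbR^2\le C\tau^{22}=CR^3\tau^{-2},
\]
and \eqref{eq:Au} gives
\begin{equation}\label{eq:W0}
\dist(\mathsf Au_B,\cW_0)\le|Mu|+e^{-3\tau R}|u| .
\end{equation}

\textit{Step 3: $\mathsf A$ is invertible up to small rank.}
Let $\mathsf W$ be the diagonal matrix with entries $e^{\tau(x_i)_3}$, and let $\tilde{\mathsf A}=\mathsf W^{-1}\mathsf A\mathsf W$. Fix $i$, and let $y$ range over the differences $x_i-x_j$ with $x_j\in B$, $j\ne i$. By Lemma \ref{lem:faddeev},
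\[
\sum_{j\ne i}|\tilde{\mathsf A}_{ij}|^2\le C\tau^4\sum_y\frac1{|y|^2(1+\tau|y'|)}\le C\tau^4\Big(1+\frac{\log R}\tau\Big)\le C\tau^4 .
\]
Indeed, the points with $|y'|\le1$ contribute $C$ to the sum, and the others contribute at most $C\tau^{-1}\int_{1/2\le|y'|\le3R}|y|^{-2}|y'|^{-1}dy$.

The off-diagonal part of $\tilde{\mathsf A}$ thus has squared Hilbert--Schmidt norm at most $CR^3\tau^4$. By the singular value decomposition, it is the sum of a matrix of norm at most $\tau^3/28$ and a matrix of rank at most $CR^3\tau^{-2}$.

By \eqref{eq:G} and \eqref{eq:P}, the singular values of $\tilde P(0)$ are at least $\tau^3/7$. After deleting the $m_B$ matrices $D_i$ with $|D_i|>\tau^3/14$, the diagonal part of $\tilde{\mathsf A}$ has all its singular values at least $\tau^3/14$. So, up to a matrix of rank at most $CR^3\tau^{-2}+3m_B$, the matrix $\tilde{\mathsf A}$ has all singular values at least $\tau^3/28\ge1$. Undoing the conjugation, we get
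\[
\mathsf A=\mathsf A_1+\mathsf A_2,\qquad\|\mathsf A_1^{-1}\|\le e^{2\tau R},\qquad\rank\mathsf A_2\le CR^3\tau^{-2}+3m_B .
\]
Since $u_B=\mathsf A_1^{-1}(\mathsf Au_B-\mathsf A_2u_B)$, the claim follows from \eqref{eq:W0} with $\cW=\mathsf A_1^{-1}(\cW_0+\Ran\mathsf A_2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:soft}]
Let $\Pi$ be the spectral projection of $M$ on $[-\mu,\mu]$, and let
\[
\tau=\min\big\{(|\log\mu|/3)^{1/9},\,(L/4)^{1/8}\big\}.
\]
It suffices to show that $\Tr\Pi\le CL^3\tau^{-2}$. This is trivial if $\tau<\tau_0$, because $n\le CL^3$. Otherwise Proposition \ref{prop:UC} applies, and $\mu\le e^{-3\tau R}$.

Let $\mathsf R$ be the restriction to $B$ and $\mathsf P$ the orthogonal projection onto $\cW$. The matrix $(1-\mathsf P)\mathsf R\Pi$ has norm at most $2e^{-\tau R}$ and rank at most $CR^3$. Hence
\[
\sum_{x_i\in B}\Tr\Pi_{ii}=\|\mathsf R\Pi\|_\HS^2\le\dim\cW+CR^3e^{-2\tau R}\le CR^3\tau^{-2}+3m_B .
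\]
Integrating over the center of $B$ and dividing by $|B|$, we obtain
\[
\Tr\Pi\le CL^3\tau^{-2}+3\,\#\{i:|D_i|>\tau^3/14\}\le CL^3\tau^{-2}+42\Lambda L^3\tau^{-3}.\qedhere
\]
\end{proof}

\section{Separation and force balance in the ground state}\label{sec:apriori}

In this section and the next, $0<\eps\le1/2$ and constants depend only on $K$. Let $\Psi$ be the positive normalized ground state of $H$, and write $\av\phi=\int\phi\,\Psi^2$. Let $\cE$ be the quadratic form of $H-E$. It is nonnegative on all of $H^1(\T^N)$, and for real Lipschitz $\phi$
\begin{equation}\label{eq:gs}
\cE(\phi\Psi)=\frac\eps2\av{|\nabla\phi|^2}.
\end{equation}
We fix a real radial function $\sigma\in C_c^\infty(\{|x|<1\})$ with $\int\sigma^2=1$.

The first lemma is a quantum version of an unpublished argument of Lieb on the separation of classical charges (see \cite{PS}).

\begin{lemma}\label{lem:pairs}
There is $r=r(K)\in(0,1/4]$ such that
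\[
\cB(X)=\sum_{i\ne j}\frac{\mathbf 1_{\{|x_i-x_j|\le r\}}}{|x_i-x_j|^2}\qquad\text{satisfies}\qquad\av\cB\le C\eps N .
\]
\end{lemma}

\begin{proof}
By symmetry it suffices to bound the terms with $i=1$. For real $\Phi\in H^1(\T^N)$ and $y\in\T$, set $\Phi_y(X)=\sigma(x_1-y)\Phi(y,x_2,\dots,x_N)$. Let $\bar V$ be the convolution of $V$ with $\sigma^2$ in the variable $x_1$. Then
\[
0\le\int_\T\cE(\Phi_y)\,dy=\cE(\Phi)-\frac\eps2\|\nabla_1\Phi\|_2^2-\int(V-\bar V)\Phi^2+\frac\eps2\|\nabla\sigma\|_2^2\|\Phi\|_2^2 .
\]
By Newton's theorem, $U=|x|^{-1}-|x|^{-1}*\sigma^2$ is nonnegative and vanishes for $|x|\ge1$. It also tends to $+\infty$ at the origin. Comparing Laplacians and means gives $G-G*\sigma^2=U-L^{-3}\int U$. Moreover $|v-v*\sigma^2|\le K$ and $N\le2L^3$. Hence, for some $C_0=C_0(K)$,
\begin{equation}\label{eq:resample}
\frac\eps2\|\nabla_1\Phi\|_2^2+\int\Big(\sum_{j\ge2}U(x_1-x_j)-C_0\Big)\Phi^2\le\cE(\Phi).
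\end{equation}

Choose $r\le1/4$ such that $U(x)\ge C_0+1$ for $|x|\le4r$. Let $m(s)$ be the number of indices $j\ge2$ with $|x_1-x_j|\le s$. Taking $\Phi=\Psi$ in \eqref{eq:resample} gives $\av{m(4r)}\le1$.

For $s\in\{r,2r\}$, let $\chi_s(x)=\min\{1,(2-|x|/s)_+\}$ and $\phi_s=\big(\sum_{j\ge2}\chi_s(x_1-x_j)^2\big)^{1/2}$. Then $\phi_s^2\ge m(s)$ and $|\nabla\phi_s|^2\le2s^{-2}m(2s)$. Where $\phi_s\neq0$, the bracket in \eqref{eq:resample} is at least $1$. By \eqref{eq:gs},
\[
\frac\eps2\|\nabla_1(\phi_s\Psi)\|_2^2+\av{m(s)}\le\frac\eps{s^2}\av{m(2s)} .
\]
The case $s=2r$ gives $\av{m(2r)}\le C\eps$. The case $s=r$ then gives $\|\nabla_1(\phi_r\Psi)\|_2^2\le C\eps$, and therefore $\|\phi_r\nabla_1\Psi\|_2^2\le C\eps$. Hardy's inequality in the variable $x_1$ yields
\[
\sum_{j\ge2}\Big\langle\frac{\chi_r(x_1-x_j)^2}{|x_1-x_j|^2}\Big\rangle
\le4\sum_{j\ge2}\big\|\nabla_1\big(\chi_r(x_1-x_j)\Psi\big)\big\|_2^2
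\le8\|\phi_r\nabla_1\Psi\|_2^2+C\av{m(2r)}\le C\eps .\qedhere
\]
\end{proof}

From now on $r$ is fixed, and $d_i(X)=\min_{j\ne i}|x_i-x_j|$.

\begin{lemma}\label{lem:force}
If $\zeta:\T^N\to\R^3$ is Lipschitz and vanishes where $d_i\le r/2$, then
\[
|\av{\zeta\cdot\nabla_iV}|\le C\big(\eps\av{|\nabla\zeta|^2}\big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $\Psi_z$ and $V_z$ be obtained from $\Psi$ and $V$ by replacing $x_i$ with $x_i+z$. Then $\cE(\Psi_z)=\av{V_{-z}-V}$. Since $\Delta_iV\le C$ in the sense of distributions, the mean of $\cE(\Psi_{te})$ over $e\in\mathbb S^2$ is at most $Ct^2$ for small $t>0$.

The eigenvalue equation gives $(H-E)\Psi_z=(V-V_z)\Psi_z$. The Cauchy--Schwarz inequality for $\cE$ and \eqref{eq:gs} imply
\[
\Big|\int(\zeta\cdot e)\Psi\,(V-V_{te})\Psi_{te}\Big|\le\Big(\frac\eps2\av{|\nabla\zeta|^2}\Big)^{1/2}\cE(\Psi_{te})^{1/2}.
\]
Average over $e$, divide by $t$ and let $t\to0$. On the support of $\zeta$, the quotient $(V_{te}-V)/t$ converges uniformly to $e\cdot\nabla_iV$, and $\Psi_{te}\to\Psi$ in $L^2$. The mean of $(\zeta\cdot e)(e\cdot\nabla_iV)$ over the sphere is $\frac13\zeta\cdot\nabla_iV$, which concludes the proof.
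\end{proof}

\section{Construction of the localized states}\label{sec:constr}

\subsection{A regularized force and its linearization}

We switch off the particles that have a close neighbor. Set
\[
a_i=\min\{1,(2d_i/r-1)_+\},\qquad\cA=\{i:d_i>r/2\},\qquad\cS=\{i:d_i<r\}.
\]
Thus $a_i=0$ for $i\notin\cA$ and $a_i=1$ for $i\notin\cS$. Every index belongs to $\cA$ or to $\cS$, and $\#\cS\le\cB$. The points with index in $\cA$ are separated, so
\begin{equation}\label{eq:sum}
\sum_{j\in\cA}(1+|x-x_j|)^{-4}\le C\qquad\text{for every }x\in\T .
\end{equation}
For almost every $X$, the gradient $\nabla a_j$ is bounded, vanishes unless $j\in\cA\cap\cS$, and involves only $x_j$ and its nearest neighbor. Each particle is the nearest neighbor of at most $C$ such points $x_j$. Hence, for any vectors $w_j$,
\begin{equation}\label{eq:da}
\sum_{k=1}^{3N}\Big|\sum_j(\partial_ka_j)w_j\Big|^2\le C\sum_{j\in\cA}|w_j|^2 .
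\end{equation}

Let $\eta$ be a smooth radial probability density supported in $\{|x|<r/4\}$. Set $T=\eta*D^2G*\eta$, with $D^2G$ understood as a distribution, and $T_{ij}=T(x_i-x_j)$. By the mean value property, $T=D^2G$ for $|x|\ge r/2$. Also $|T|\le C(1+|x|)^{-3}$ and $|DT|\le C(1+|x|)^{-4}$.

For scalar or vector weights $c_j$, let $\nu_c=\sum_jc_j\eta(\cdot-x_j)$. For a set of indices $J$, write $\nu_J$ when $c=\mathbf 1_J$. Jensen's inequality gives
\[
\sum_{i\in J}\Big|\sum_jT_{ij}c_j\Big|^2\le\int_\T\nu_J\,|D^2G*\nu_c|^2 .
\]
The Calder\'on--Zygmund inequality $\|D^2G*\nu\|_p\le C\|\nu\|_p$ holds for $p=2,4$, with a constant independent of $L$ by scaling. The bumps with index in $\cA$ have disjoint supports, so $\nu_\cA\le C$ and $\|\nu_a\|_4^4\le CN$. Counting the overlapping pairs gives $\|\nu_\cS\|_2^2\le C\cB$. The terms with $j=i$ are bounded by $C|c_i|$, and we deduce
\begin{align}
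\sum_{i\in\cA}\Big|\sum_{j\ne i}T_{ij}a_jc_j\Big|^2&\le C\sum_j|c_j|^2,\label{eq:CZ1}\\
\sum_{i\in\cA}\Big|\sum_{j\ne i}(1-a_j)T_{ij}\Big|^2&\le C\cB,\label{eq:CZ2}\\
\sum_{i\in\cS}\Big|\sum_{j\ne i}a_jT_{ij}\Big|^2&\le C\|\nu_\cS\|_2\|\nu_a\|_4^2+C\#\cS\le C\big(\sqrt{N\cB}+\cB\big).\label{eq:CZ3}
\end{align}

Define a vector $g(X)\in\R^{3N}$ and a symmetric matrix $M(X)$ by
\[
g_i=a_i^2\nabla_iV,\qquad M_{ij}=-a_ia_jT_{ij}\quad(i\ne j),\qquad M_{ii}=D_i=D^2v(x_i)+\sum_{j\ne i}a_jT_{ij}.
\]
Both are Lipschitz on $\T^N$. They equal $\nabla V$ and $D^2V$ when $\cS$ is empty. We also set $\cF=\sum_ia_i^2|\nabla_iV|^2$, so that $|g|^2\le\cF$.

\begin{lemma}\label{lem:M}
For almost every $X$:
\begin{enumerate}[(i)]
\item $\|M\|_\HS^2\le C(N+\cB)$ and $\|\nabla g-M\|_\HS^2\le C(\cB+\sqrt{N\cB}+\cF)$;
\item $\sum_{k=1}^{3N}|(\partial_kM)\zeta|^2\le C|\zeta|^2$ for every $\zeta\in\C^{3N}$;
\item for $0<\mu<1$, the matrix $M$ has at most $CL^3(|\log\mu|^{-2/9}+L^{-1/4})+3\cB$ eigenvalues in $[-\mu,\mu]$.
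\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:CZ1} with $c\equiv1$ and by \eqref{eq:CZ3},
\begin{equation}\label{eq:Di}
\sum_{i\in\cA}|D_i|^2\le CN,\qquad\sum_{i\in\cS}|D_i|^2\le C\big(\sqrt{N\cB}+\cB\big).
\end{equation}
Together with \eqref{eq:sum}, this bounds $\|M\|_\HS$.

In $\nabla g$, the terms $2a_i\nabla_iV\otimes\nabla a_i$ have total squared norm at most $C\cF$. For $i\in\cA$ we have $T_{ij}=D^2G(x_i-x_j)$ for all $j\ne i$. So the remaining blocks of $\nabla g-M$ are
\[
a_i(a_j-a_i)T_{ij}\quad(j\ne i),\qquad a_i^2\sum_{j\ne i}(1-a_j)T_{ij}-(1-a_i^2)D_i\quad(j=i).
\]
A block of the first kind vanishes unless one index is in $\cS$ and the other in $\cA$. By \eqref{eq:sum}, these blocks contribute at most $C\#\cS$. Those of the second kind are controlled by \eqref{eq:CZ2} and \eqref{eq:Di}.

(ii) We have $\sum_k|\partial_kD_i|^2\le C$ for every $i$. For the derivatives falling on $T_{ij}$ this follows from \eqref{eq:sum}, for those falling on $a_j$ from \eqref{eq:da} and \eqref{eq:sum}, and for the external term from $|D^3v|\le K$. This handles the diagonal part of $M$.

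The $i$-th component of the off-diagonal part of $M\zeta$ is $-a_i\sum_{j\ne i}T_{ij}a_j\zeta_j$. Differentiation produces four terms. The sum of their squares over $i$ and $k$ is at most $C|\zeta|^2$ in each case:
\begin{itemize}
\item when the derivative falls on $a_i$, by \eqref{eq:CZ1};
\item when it falls on $a_j$, because \eqref{eq:da} bounds the sum by $C\sum_{i,j\in\cA}|T_{ij}|^2|\zeta_j|^2$;
\item when it falls on $T_{ij}$ through $x_j$, because the sum is at most $\sum_{i,j\in\cA}|DT(x_i-x_j)|^2|\zeta_j|^2$;
\item when it falls on $T_{ij}$ through $x_i$, by Schur's test for the kernel $(1+|x_i-x_j|)^{-4}$ on $\cA\times\cA$.
\end{itemize}
The last three cases use \eqref{eq:sum}.

(iii) The principal submatrix of $M$ with indices outside $\cS$ satisfies the hypotheses of Theorem \ref{thm:soft}, since $\sum_{i\notin\cS}|D_i|\le CN\le CL^3$ by \eqref{eq:Di}. By interlacing, restoring $3\#\cS$ rows and columns changes the number of eigenvalues in an interval by at most $3\#\cS$.
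\end{proof}

Apply Lemma \ref{lem:force} with $\zeta=g_i$ and sum over $i$. By Lemmas \ref{lem:M}(i) and \ref{lem:pairs},
\[
\av\cF=\sum_i\av{g_i\cdot\nabla_iV}\le C\big(\eps N\av{\|\nabla g\|_\HS^2}\big)^{1/2}\le C\big(\eps N(N+\av\cF)\big)^{1/2}.
\]
Since $\av\cF$ is finite, it follows that
\begin{equation}\label{eq:small}
\av\cF\le C\sqrt\eps\,N,\qquad\av{\|\nabla g-M\|_\HS^2}\le C\sqrt\eps\,N .
\end{equation}

\subsection{The Newton step}

Fix $\lambda=\eps^{1/10}$ and define the Lipschitz map
\[
\xi(X)=M(M^2+\lambda^2)^{-1}g=\Rea(\cR g),\qquad\cR=(M-\ii\lambda)^{-1}.
\]
The next proposition says that $X-\xi(X)$ is close to $X$ but has a small Jacobian.

\begin{proposition}\label{prop:newton}
We have $\av{|\xi|^2}\le C\eps^{3/10}N$ and $\av{\|1-\nabla\xi\|_\HS^2}\le C\omega L^3$.
\end{proposition}

\begin{proof}
The first bound follows from $\|\cR\|\le\lambda^{-1}$ and \eqref{eq:small}. For the second, we use $\partial_k\cR=-\cR(\partial_kM)\cR$ to write
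\[
1-\nabla\xi=\lambda^2(M^2+\lambda^2)^{-1}-\Rea\big(\cR(\nabla g-M)\big)+\Rea(\cR\mathsf Z),
\]
where the $k$-th column of $\mathsf Z$ is $(\partial_kM)\cR g$. By Lemma \ref{lem:M}(ii), $\|\mathsf Z\|_\HS^2\le C\lambda^{-2}\cF$.

For the first term, note that $\lambda^4(t^2+\lambda^2)^{-2}\le\mathbf 1_{\{|t|\le\sqrt\lambda\}}+\lambda^2$ for real $t$. Lemma \ref{lem:M}(iii) with $\mu=\sqrt\lambda$ then gives
\[
\|1-\nabla\xi\|_\HS^2\le C\big(\omega L^3+\cB+\lambda^2N+\lambda^{-2}\|\nabla g-M\|_\HS^2+\lambda^{-4}\cF\big).
\]
By Lemma \ref{lem:pairs} and \eqref{eq:small}, the mean of the last four terms is at most $C\eps^{1/10}N\le C\omega L^3$.
\end{proof}

\subsection{Construction of \texorpdfstring{$\Phi_Z$}{the states}}

Let $\eps^{1/10}\le\varrho\le1$, and let $\vartheta$ be the nearest point projection of $\R^3$ onto the closed ball of radius $\varrho r/10$. Set
\[
\delta_i=\min\{d_i,r\},\qquad\ell_i=\varrho\delta_i/10,\qquad y_i=x_i-a_i\vartheta(\xi_i).
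\]
Since $a_ir\le\delta_i$, we have $|y_i-x_i|\le\ell_i$. For $Z=(z_1,\dots,z_N)\in\T^N$, define
\[
\Phi_Z(X)=\Psi(X)\prod_{i=1}^N\varphi_i(z_i;X),\qquad\varphi_i(z;X)=\ell_i^{-3/2}\,\sigma\Big(\frac{z-y_i}{\ell_i}\Big),
\]
with $\Phi_Z(X)=0$ if two of the $x_i$ coincide.

\begin{proposition}\label{prop:PhiZ}
If the $z_i$ are distinct, then $\Phi_Z$ belongs to $H^1(\T^N)$ and is supported in a product of pairwise disjoint closed balls of radius at most $\varrho$. Moreover,
\[
\int_{\T^N}\Phi_Z^2\,dZ=\Psi^2\quad\text{a.e.},\qquad\int_{\T^N}\cE(\Phi_Z)\,dZ\le C\eps\,\omega\,\varrho^{-2}L^3 .
\]
\end{proposition}

\begin{proof}
If $\prod_i\varphi_i(z_i;X)\ne0$, then $|z_i-x_i|\le\varrho\delta_i/5$ for every $i$. Consequently
\[
\tfrac35|x_i-x_j|\le|z_i-z_j|\le\tfrac75|x_i-x_j|\qquad\text{for all }i\ne j .
\]
The first inequality gives $|x_i-z_i|\le\frac\varrho3\min\{d_i(Z),1\}$. The closed balls with these radii and centers $z_i$ are disjoint. The second inequality keeps $X$ away from the coincidence set. So the product is a Lipschitz function of $X$, and $\Phi_Z\in H^1$.

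For almost every $X$ we have $\int\varphi_i^2\,dz=1$, and hence $\int\varphi_i\nabla_X\varphi_i\,dz=0$. This proves the first identity. It also removes the cross terms in \eqref{eq:gs}, so that
\[
\int\cE(\Phi_Z)\,dZ=\frac\eps2\sum_i\Big\langle\int|\nabla_X\varphi_i|^2dz\Big\rangle
\le\frac{C\eps}{\varrho^2}\Big\langle\sum_i\frac{|\nabla y_i|^2+\mathbf 1_{\{i\in\cS\}}}{\delta_i^2}\Big\rangle .
\]
Here we used that $\nabla\ell_i$ is bounded and vanishes almost everywhere on $\{i\notin\cS\}$.

We split the last sum into three parts. Let $J_i$ be the $i$-th block row of $1-\nabla\xi$.
\begin{itemize}
\item If $i\notin\cA$, then $y_i=x_i$. These indices contribute at most $4\cB$.
\item If $i\notin\cS$ and $|\xi_i|<\varrho r/10$, then $\delta_i=r$ and $\nabla y_i=J_i$.
\item For the other indices, $\delta_i\ge r/2$ and $|\nabla y_i|\le C+|J_i|$. There are at most $\cB+C\varrho^{-2}|\xi|^2$ of them.
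\end{itemize}
The sum is therefore at most $C(\|1-\nabla\xi\|_\HS^2+\cB+\varrho^{-2}|\xi|^2)$. Its mean is at most $C\omega L^3$ by Proposition \ref{prop:newton}, Lemma \ref{lem:pairs} and the assumption $\varrho\ge\eps^{1/10}$.
\end{proof}

\section{From the torus to the uniform electron gas}\label{sec:UEG}

In this section $v=0$, and $\eps$ and $q$ are fixed. Constants may depend on them. We write $E(N,L)$ and $E_\pol(N,L)$ for the two ground state energies, now for any $N\ge0$.

The comparison below adapts standard localization arguments. Sliding cutoffs go back to Conlon, Lieb and Yau \cite{CLY}, and averaging over many scales to Fefferman \cite{Fefferman}.

\begin{proposition}\label{prop:UEG}
\begin{enumerate}[(i)]
\item For every $\delta>0$ there is a sequence $(N,L)$ with $L\to\infty$, $N/L^3\to1$ and $\limsup E(N,L)/L^3\le f_q(\eps)+\delta$.
\item Along every sequence with $L\to\infty$ and $N/L^3\to1$, we have $f_1(\eps)\le\liminf E_\pol(N,L)/L^3$.
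\end{enumerate}
\end{proposition}

\begin{proof}
\textit{Step 1: preliminaries.}
Subtract from $G$ the periodized Yukawa potential $e^{-|x|}/|x|$, which is nonnegative and has integral $4\pi$. Expanding the difference in Fourier series gives the Onsager-type bound
\begin{equation}\label{eq:onsager}
V(X)\ge\frac{2\pi}{L^3}\sum_{k\ne0}\frac{|\sum_je^{\ii k\cdot x_j}|^2}{|k|^2(1+|k|^2)}-\frac{2\pi N^2}{L^3}-CN,
\end{equation}
where $k\in(2\pi/L)\Z^3$.

For $0<s\le1/4$, choose $\chi\in C_c^\infty([-s,1+s]^3;[0,1])$ with $\chi=1$ on $[s,1-s]^3$ and $\sum_{m\in\Z^3}\chi(\cdot-m)^2=1$. In particular $\int\chi^2=1$. Let $\chi_\ell=\chi(\cdot/\ell)$. By \eqref{eq:LDA}, uniformly for $n\in[\frac12,2]$,
\begin{equation}\label{eq:LDAchi}
\lim_{\ell\to\infty}\frac{I^\eps_q(n\chi_\ell^2)}{\ell^3}=\int(n\chi^2)^{4/3}f_q\big(\eps(n\chi^2)^{1/3}\big).
\end{equation}
The right-hand side is continuous in $n$, and equals $f_q(\eps)+O(s)$ at $n=1$.

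\textit{Step 2: proof of (i).}
By \eqref{eq:LDAchi} we can fix $s$, $\ell$ and a state $\Gamma\mapsto\chi_\ell^2$ whose energy, minus the Hartree term, is at most $\ell^3(f_q(\eps)+\delta)$. Its particle number has a finite second moment, because $\Gamma$ has finite Coulomb energy and bounded support.

Let $L$ be a large multiple of $\ell$. Place independent copies of $\Gamma$ on $\T$, translated by the points of $\ell\Z^3$. No symmetrization is needed, since $E(N,L)$ is the bottom of the spectrum on the full space. The total density is $1$, and its Hartree energy for the kernel $G$ is zero. By independence, the energy is $(L/\ell)^3$ times the energy of $\Gamma$ minus its Hartree term, both computed with $G$. By \eqref{eq:G}, replacing $G$ by $1/|x|$ changes the total by $O(L^2)$.

The total number of particles $\mathcal N$ has mean $L^3$ and variance $O(L^3)$, and we have shown that
\[
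\mathbb E\big[E(\mathcal N,L)\big]\le L^3\big(f_q(\eps)+\delta+o(1)\big).
\]
The event $|\mathcal N-L^3|>L^2$ has probability $O(1/L)$. By \eqref{eq:onsager}, its contribution to the left-hand side is at least $-o(L^3)$. So some $N$ with $|N-L^3|\le L^2$ satisfies $E(N,L)\le L^3(f_q(\eps)+\delta+o(1))$.

\textit{Step 3: localizing a periodic state.}
To prove (ii), we may pass to a subsequence that realizes the lower limit and along which $E_\pol\le CL^3$. Average a spinless fermionic ground state over translations. The result has constant density $n=N/L^3$ and a pair density of the form $p(x-y)$. Let $\mathsf t\ge0$ and $\mathsf u=\frac12\int_\T Gp$ be its kinetic and potential energies per unit volume.

The even measure $\Sigma=p-n^2+n\delta_0$ on $\T$ has Fourier coefficients $\hat\Sigma(0)=0$ and, for $k\ne0$, $\hat\Sigma(k)$ equal to the expectation of $L^{-3}|\sum_je^{\ii k\cdot x_j}|^2$. These are nonnegative and bounded. By \eqref{eq:onsager},
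\begin{equation}\label{eq:field}
|\mathsf u|\le C,\qquad\frac1{L^3}\sum_{k\ne0}\frac{\hat\Sigma(k)}{|k|^2(1+|k|^2)}\le C .
\end{equation}

For $\ell\le L/6$, geometric localization \cite[Section 3]{Lewin11} provides a grand-canonical fermionic state whose $m$-body density matrices are those of our state, multiplied on both sides by $\chi_\ell^{\otimes m}$. We view it as a state on $\R^3$ with density $n\chi_\ell^2$. Let $h(x)=\int\chi^2(x+y)\chi^2(y)\,dy$. The IMS formula and translation invariance give
\begin{equation}\label{eq:localized}
\frac{I^\eps_1(n\chi_\ell^2)}{\ell^3}\le\mathsf t+\frac{\eps n}{2\ell^2}\int|\nabla\chi|^2+\frac12\int_\T\frac{h(x/\ell)}{|x|}\,(p-n^2).
\end{equation}

\textit{Step 4: averaging over scales.}
Fix $\ell_0\ge1$ and an integer $J\ge1$, and let $\ell_j=2^j\ell_0$. For $L$ large, set
\[
w(x)=\frac1J\sum_{j=1}^J\frac{h(x/\ell_j)}{h(0)|x|}.
\]
The function $h/h(0)$ is the characteristic function of an even Schwartz probability density $\psi$. The convolution $\psi*|k|^{-2}$ is bounded. By Taylor's formula and evenness, it equals $|k|^{-2}+O(|k|^{-4})$ at infinity. Hence
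\[
\psi*|k|^{-2}\le|k|^{-2}\big(1+C_s\min\{|k|^2,|k|^{-2}\}\big).
\]
After rescaling and summing over the dyadic scales, we obtain for $k\ne0$
\[
\widehat{(G-w)}(k)\ge-\frac{C_s}{J|k|^2}\sum_{j=1}^J\min\{|\ell_jk|^2,|\ell_jk|^{-2}\}\ge-\frac{C_s}{J}\,\frac1{|k|^2(1+|k|^2)} .
\]
The function $G-w$ is continuous and has an absolutely convergent Fourier series. Its value at $0$ is $O(1/L)$, by \eqref{eq:G} and $\nabla h(0)=0$. Therefore, by \eqref{eq:field},
\[
\int_\T(G-w)(p-n^2)=\frac1{L^3}\sum_{k\ne0}\widehat{(G-w)}(k)\,\hat\Sigma(k)-n\,(G-w)(0)\ge-\frac{C_s}J-\frac CL .
\]
Now average \eqref{eq:localized} over $\ell=\ell_1,\dots,\ell_J$. Since $\int G=0$, $h(0)=1-O(s)$ and $|\mathsf u|\le C$, we get
\[
\frac1J\sum_{j=1}^J\frac{I^\eps_1(n\chi_{\ell_j}^2)}{\ell_j^3}\le\frac{E_\pol(N,L)}{L^3}+Cs+\frac{C_s}{\ell_0^2}+\frac{C_s}J+\frac CL .
\]
We use \eqref{eq:LDAchi} on the left-hand side. Letting $L\to\infty$, then $\ell_0,J\to\infty$, and finally $s\to0$ proves (ii).
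\end{proof}

\section{Proof of Theorem \ref{thm:main} and Theorem \ref{thm:loc}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:loc}]
By Proposition \ref{prop:PhiZ}, $\int\|\Phi_Z\|_2^2\,dZ=1$ and $\int\cE(\Phi_Z)\,dZ\le C\eps\omega\varrho^{-2}L^3$. Hence there is $Z$, with distinct components, such that
\[
\Phi_Z\ne0\qquad\text{and}\qquad\cE(\Phi_Z)\le C\eps\omega\varrho^{-2}L^3\|\Phi_Z\|_2^2 .
\]
We take $\Phi=\Phi_Z/\|\Phi_Z\|_2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The lower bounds hold because $E$ is the bottom of the spectrum without symmetry constraints. In (c) we also use the diamagnetic inequality.

Take $\Phi$ from Theorem \ref{thm:loc} with $\varrho=1$. For $\varsigma\in(\C^2)^{\otimes N}$, consider
\[
\frac1{\sqrt{N!}}\sum_\pi\operatorname{sgn}(\pi)\,U_\pi(\Phi\otimes\varsigma),
\]
where $U_\pi$ permutes positions and spins together. The summands have disjoint supports. So this antisymmetric function has norm $|\varsigma|$ and energy $\av{\Phi,H\Phi}|\varsigma|^2$. The min-max principle gives the bound on $E_{2^N}$, and the choice of parallel spins gives the bound on $E_\pol$. This proves (a).

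By (a), the free energy at temperature $\Theta$ is at most $E+C\eps\omega L^3-\Theta N\log2$. The mean energy is at least $E$, and (b) follows.

For (c), take $\varrho=\min\{1,\omega^{1/4}\}$, which is at least $\eps^{1/10}$ because $|\log\eps|\le1/\eps$. Let $z_j$ be the center of $B_j$, and multiply $\Phi$ by $\exp(-\ii\sum_jA(z_j)\cdot(x_j-z_j))$. Since $\Phi$ is real, the magnetic energy of the product is
\[
\av{\Phi,H\Phi}+\frac\eps2\sum_j\int|A(x_j)-A(z_j)|^2\Phi^2\le E+C\eps L^3\big(\omega\varrho^{-2}+\varrho^2\big)\le E+C\eps\sqrt\omega\,L^3 .
\]
We then antisymmetrize as before.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A spinless state is a particular state with $q$ spin components. So $F^\eps_q\le F^\eps_1$ and $f_q\le f_1$.

Let $\eps\le1/2$ and $\delta>0$, and take the sequence of Proposition \ref{prop:UEG}(i). By Proposition \ref{prop:UEG}(ii) and Corollary \ref{cor}(a) with $v=0$,
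\[
f_1(\eps)\le\liminf\frac{E_\pol(N,L)}{L^3}\le\limsup\frac{E(N,L)}{L^3}+\frac{C\eps}{|\log\eps|^{2/9}}\le f_q(\eps)+\delta+\frac{C\eps}{|\log\eps|^{2/9}} .
\]
Letting $\delta\to0$ proves \eqref{eq:main}.

For $t\ge1/2$, the bounds $-C\le f_q(t)$ and $f_1(t)\le Ct$ give $f_1(t)-f_q(t)\le Ct$. Thus
\[
0\le f_1(t)-f_q(t)\le Ct\,\log^{-2/9}(2+1/t)\qquad\text{for all }t>0 .
\]
By \eqref{eq:LDA}, the limit in \eqref{eq:main2} exists and equals $\int\rho^{4/3}(f_1-f_q)(\eps\rho^{1/3})$, which proves the inequality. The last assertion follows by dominated convergence.
\end{proof}

\section*{Appendix: proof of Lemma \ref{lem:faddeev}}

Since $Q_\tau(y)=\tau^3Q_1(\tau y)$, we may assume $\tau=1$ and $|y|\ge1$. Write $t=y_3$ and $p=|y'|$. For $t<0$, Lipschitz's integral reads $|y|^{-1}=\int_0^\infty e^{st}J_0(sp)\,ds$ \cite[\S13.2]{Watson}. Differentiating it twice gives
\begin{equation}\tag{A.1}\label{eq:tail}
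Q_1(y)=\int_1^\infty s^2e^{st}\cJ(sy')\,ds\qquad(t<0).
\end{equation}
The entries of $\cJ(sy')$ are linear combinations of the Bessel functions $J_0(sp)$, $J_1(sp)$, $J_2(sp)$, with bounded coefficients that depend only on the direction of $y'$. We use the asymptotics $J_m(u)=\sqrt{2/(\pi u)}\cos(u-\frac{m\pi}2-\frac\pi4)+O(u^{-3/2})$ \cite[\S7.21]{Watson}. They imply $|J_m(u)|\le C(1+u)^{-1/2}$ and, after an integration by parts, $|\int_0^{u}x^2J_m(x)\,dx|\le Cu^{3/2}$. Therefore
\[
|\cJ(sy')|\le\frac C{(1+sp)^{1/2}},\qquad|\mathcal I(s)|\le C\Big(\frac sp\Big)^{3/2},\quad\text{where }\mathcal I(s)=\int_0^sx^2\cJ(xy')\,dx .
\]

\textit{Case $p\le|t|$.} Here $|t|\ge|y|/\sqrt2\ge1/\sqrt2$. If $t<0$, then by \eqref{eq:tail}
\[
|Q_1(y)|\le\frac C{(1+p)^{1/2}}\int_1^\infty s^2e^{st}ds\le\frac{Ce^t}{|t|(1+p)^{1/2}} .
\]
If $t>0$, we use $s^2(1+sp)^{-1/2}\le(1+p)^{-1/2}$ for $s\le1$ to get the same bound for $P_1(y)$. The term $|D^2|y|^{-1}|\le C|y|^{-3}$ satisfies it as well.

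\textit{Case $p>|t|$.} Here $p\ge|y|/\sqrt2\ge1/\sqrt2$, and it suffices to show that $|Q_1(y)|\le Ce^tp^{-3/2}$. If $t\ge-1$, an integration by parts gives
\[
|P_1(y)|=\Big|e^t\mathcal I(1)-t\int_0^1e^{st}\mathcal I(s)\,ds\Big|\le Cp^{-3/2}\big(e^t+|e^t-1|\big)\le Ce^tp^{-3/2},
\]
and $|y|^{-3}\le Ce^tp^{-3/2}$. If $t<-1$, we integrate by parts in \eqref{eq:tail}:
\[
|Q_1(y)|=\Big|e^t\mathcal I(1)+t\int_1^\infty e^{st}\mathcal I(s)\,ds\Big|\le Cp^{-3/2}\Big(e^t+|t|\int_1^\infty s^{3/2}e^{st}ds\Big)\le Ce^tp^{-3/2}.
\]
This proves the lemma. \qed

\end{document}
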